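# Nonequilibrium conductance matrix for a thermoelectric converter: Uniqueness beyond constant properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonequilibrium conductance matrix relates the currents of a driven device to their conjugated forces. For a thermoelectric converter (TEC), such a matrix is known for one-dimensional legs with constant properties, and only up to an arbitrary function of the forces. We remove both limitations. For a homogeneous two-terminal TEC of any shape, with arbitrary temperature-dependent coefficients, we prove that the stationary state is unique at any bias, and we give an explicit condition for its existence. We then prove that exactly one continuous conductance matrix obeys the laws of serial and parallel association. It is the harmonic mean of Onsager's matrix along the stationary profile. The construction extends to heterogeneous and multi-terminal devices. Within linearized fluctuating hydrodynamics, this matrix gives the covariance of the currents at fixed profiles, and therefore bounds their full covariance from below. For constant properties we obtain it in closed form. It differs from the matrix used so far in every nonequilibrium state and gives a tighter bound on the noise.

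---

Onsager's reciprocity relations [1] summarize coupled transport near equilibrium in one symmetric matrix. Callen applied them to thermoelectricity [2], and Kedem and Caplan drew from them the degree of coupling that governs energy conversion [3]. At finite bias, the standard description of a TEC is Ioffe's Constant Property Model (CPM) [4], whose characteristics are nonlinear. As part of their theory of thermodynamic circuits [5], Raux, Goupil and Verley cast these characteristics into a symmetric positive definite conductance matrix [6], and used it to associate converters [7].

Two problems remain open after these works. First, the construction rests on Ioffe's explicit equations, which exclude temperature-dependent coefficients and hence the Thomson effect. Second, the currents impose two conditions on a matrix with three independent entries. The degree of coupling is then a modeling choice, which Refs. [6,7] settle by simplicity, leaving a unique definition to microscopic models. We show here that the laws of association already determine the matrix, whatever the temperature dependence of the material and the shape of the converter. This requires showing first that the reservoirs determine the stationary state.

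We rely on several earlier ideas. The reduction of a Joule-heated conductor to one dimension goes back to Kohlrausch and Diesselhorst [8]. Cimatti turned it into an existence and uniqueness theorem in the absence of thermoelectric coupling, and studied solutions of the same form for more general systems [9]. For generators, uniqueness has been proved in one dimension with a constant Seebeck coefficient [10]. To our knowledge, uniqueness among all stationary states, for any shape and any Thomson coefficient, is new. For Markov jump processes, Vroylandt, Lacoste and Verley defined a conductance matrix from the stationary edge resistances and showed that it bounds the covariance of the currents [11]. Our variational definition is a continuum counterpart of theirs, and reduces at equilibrium to the effective response of a linear composite [12]. Finally, cutting a driven system into weakly driven slices is the idea behind the additivity principle of Bodineau and Derrida [13].

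Section I describes the stationary states. Section II constructs the conductance matrix and states its uniqueness, then evaluates it for the CPM and relates it to current fluctuations.

Appendices A and B prove the uniqueness and the existence of the stationary state. Appendix C proves the properties of the conductance matrix. Appendices D and E contain the calculations for the CPM and for the fluctuations.

## I. STATIONARY STATES

In section I A, we define the fluxes, currents and forces of a general TEC. In section I B, we determine all the stationary states of a homogeneous TEC with two terminals.

### A. Fluxes, currents and forces

The TEC occupies a bounded connected Lipschitz domain $\Omega$. Its terminals, labeled by $\chi$, are finitely many pieces of the boundary, with positive area and disjoint closures. Terminal $\chi$ is held at temperature $T_\chi$ and electric potential $V_\chi$. The rest of the boundary is insulating.

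We follow the notation of Ref. [6]. The fluxes of energy and charge obey

$$
\boldsymbol J=\begin{pmatrix}J_E\\ J_C\end{pmatrix}=-\mathcal L\,\nabla\boldsymbol a,\qquad 
\boldsymbol a=\begin{pmatrix}-1/T\\ V/T\end{pmatrix},\tag{1}
$$

with Onsager's matrix

$$
\mathcal L=\begin{bmatrix}\kappa_JT^2+\sigma_TT\varphi^2&\sigma_TT\varphi\\ \sigma_TT\varphi&\sigma_TT\end{bmatrix},\qquad \varphi=\alpha T+V.\tag{2}
$$

Equivalently,

$$
J_C=-\sigma_T(\nabla V+\alpha\nabla T),\qquad J_E=\varphi J_C-\kappa_J\nabla T.\tag{3}
$$

The Seebeck coefficient $\alpha$ and the conductivities $\kappa_J,\sigma_T>0$ may depend on temperature and position. We assume that $\alpha$, $\kappa_J^{\pm1}$ and $\sigma_T^{\pm1}$ are bounded on compact ranges of temperature. Matrices act on the energy and charge indices, and a dot denotes the scalar product in space.

Let $\mathcal H$ be the space of functions $f\in H^1(\Omega)$ that take a constant value $f_\chi$ on each terminal. A square integrable flux $J$ is *conserved*, with incoming currents $i_\chi$, when

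$$
\int_\Omega J\cdot\nabla f=-\sum_\chi i_\chi f_\chi\qquad\text{for all }f\in\mathcal H.\tag{4}
$$

This is the weak form of $\nabla\cdot J=0$ with insulating walls. A *stationary state* is a field $\boldsymbol a\in\mathcal H^2$ that takes the prescribed terminal values, has bounded $T$, $1/T$ and $V$, and makes both fluxes conserved.

With two terminals $\chi=l,r$, the fundamental currents $\boldsymbol I=(I_E,I_C)^\top$ are those entering from the left. Their conjugated forces are $\boldsymbol A=\boldsymbol a_l-\boldsymbol a_r$. We write $\Delta T=T_r-T_l$ and $\Delta V=V_r-V_l$.

### B. Homogeneous converter: uniqueness, existence

We call *homogeneous* a two-terminal TEC whose coefficients $\alpha$, $\kappa_J$ and $\sigma_T$ are $C^1$ functions of $T>0$ alone. No other restriction is placed on these functions.

Let $u$ be the harmonic function equal to $0$ on the left terminal and to $1$ on the right one, with insulating walls. It satisfies $0\le u\le1$. The flux $\nabla u$ is conserved and carries the current $\gamma=\int_\Omega|\nabla u|^2$, which we call the shape factor. For a bar of section $\mathcal A$ and length $\Delta x$, we have $u=x/\Delta x$ and $\gamma=\mathcal A/\Delta x$. If $J$ is conserved with current $I$ and $h$ is continuous, Eq. (4) with $f=\int_0^uh$ gives

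$$
\int_\Omega h(u)\,J\cdot\nabla u=I\int_0^1h(u)\,du.\tag{5}
$$

We prove in Appendix A that *a homogeneous TEC has at most one stationary state for given reservoirs. This state has the form*

$$
\boldsymbol a=\hat{\boldsymbol a}(u),\qquad \boldsymbol J=\boldsymbol j\,\nabla u,\qquad \boldsymbol I=\gamma\boldsymbol j,\tag{6}
$$

*where the profile $\hat{\boldsymbol a}$ and the constant vector $\boldsymbol j$ solve*

$$
\frac{d\hat{\boldsymbol a}}{du}=-\mathcal L^{-1}(\hat{\boldsymbol a})\,\boldsymbol j,\qquad \hat{\boldsymbol a}(0)=\boldsymbol a_l,\quad\hat{\boldsymbol a}(1)=\boldsymbol a_r.\tag{7}
$$

In particular, stationary loop currents are impossible in a single material, even in a multiply connected body at large bias. We emphasize that the potentials are imposed here, rather than the current or the load resistance.

We call *admissible* the pairs $(\boldsymbol a_l,\boldsymbol a_r)$ for which Eq. (7) has a solution. They form an open set, on which $\boldsymbol j$ is a $C^1$ function. To describe this set, we introduce the Ohmic voltage

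$$
U=-\Delta V-\int_{T_l}^{T_r}\alpha\,dT.\tag{8}
$$

We prove in Appendix B that *the stationary state exists whenever*

$$
U^2<8\int_{\max(T_l,T_r)}^{\infty}\frac{\kappa_J}{\sigma_T}\,dT.\tag{9}
$$

The right-hand side does not involve the Thomson coefficient. When the integral diverges, as for the CPM or under the Wiedemann–Franz law, every pair of reservoirs is admissible.

## II. CONDUCTANCE MATRICES

We first attach a conductance matrix to any stationary state of any TEC. We then show that the laws of association impose this matrix on a homogeneous TEC. The last two subsections deal with the CPM and with fluctuations.

### A. Physical and fundamental variables

Let us fix a stationary state and evaluate $\mathcal L$ in it, so that $\mathcal L$ becomes a given function of position. We call this function the frozen Onsager field. For any list $\boldsymbol b=(\boldsymbol b_\chi)$ of terminal values, we define the symmetric matrix $\boldsymbol g$ by

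$$
\boldsymbol b^\top\boldsymbol g\,\boldsymbol b=\min_{\boldsymbol\psi\in\mathcal H^2,\ \boldsymbol\psi_\chi=\boldsymbol b_\chi}\ \int_\Omega\nabla\boldsymbol\psi^\top\cdot\mathcal L\,\nabla\boldsymbol\psi .\tag{10}
$$

Let $\boldsymbol i_{\rm i}$ collect the incoming currents of energy and charge, and $\boldsymbol a_{\rm i}$ the terminal values of $\boldsymbol a$. These are the internal physical currents and forces of Ref. [6]. As fundamental currents $\boldsymbol I$, we take those of all terminals but the last. This defines the selection matrix $\boldsymbol S$, with $\boldsymbol i_{\rm i}=\boldsymbol S\boldsymbol I$ and $\boldsymbol A=\boldsymbol S^\top\boldsymbol a_{\rm i}$. Appendix C 1 shows that

$$
\boldsymbol i_{\rm i}=\boldsymbol g\,\boldsymbol a_{\rm i},\qquad \boldsymbol g=\boldsymbol S\boldsymbol G\boldsymbol S^\top,\qquad \boldsymbol I=\boldsymbol G\boldsymbol A,\tag{11}
$$

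with $\boldsymbol G$ symmetric and positive definite. These relations hold at any bias, for heterogeneous materials and for any number of terminals. The matrices for heat and work currents follow from the changes of basis of Ref. [6].

### B. Uniqueness from the laws of association

For a homogeneous TEC, the minimum in Eq. (10) is explicit and yields

$$
\boldsymbol G^{-1}=\frac1\gamma\int_0^1\mathcal L^{-1}\,du=\frac1\gamma\int_0^1\frac{du}{\kappa_JT^2}\begin{bmatrix}1&-\varphi\\-\varphi&\varphi^2+\kappa_JT/\sigma_T\end{bmatrix},\tag{12}
$$

where the integrand is evaluated along the profile (7).

Let us now set this construction aside and ask which matrices are acceptable in a circuit theory. By section I B, the currents of a given material depend only on $(\boldsymbol a_l,\boldsymbol a_r,\gamma)$. We consider any invertible matrix $\tilde{\boldsymbol G}(\boldsymbol a_l,\boldsymbol a_r,\gamma)$, defined and continuous for all admissible pairs and all $\gamma>0$, such that $\boldsymbol I=\tilde{\boldsymbol G}\boldsymbol A$.

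Conductance matrices add in parallel, and their inverses add in series [5]. A bar cut along its axis is a parallel association, so consistency requires

$$
\tilde{\boldsymbol G}(\boldsymbol a_l,\boldsymbol a_r,\gamma_1+\gamma_2)=\tilde{\boldsymbol G}(\boldsymbol a_l,\boldsymbol a_r,\gamma_1)+\tilde{\boldsymbol G}(\boldsymbol a_l,\boldsymbol a_r,\gamma_2).\tag{13}
$$

The same bar cut across at $0<u<1$ is a serial association, which requires

$$
\tilde{\boldsymbol G}^{-1}(\boldsymbol a_l,\boldsymbol a_r,\gamma)=\tilde{\boldsymbol G}^{-1}\Big(\boldsymbol a_l,\hat{\boldsymbol a}(u),\frac\gamma u\Big)+\tilde{\boldsymbol G}^{-1}\Big(\hat{\boldsymbol a}(u),\boldsymbol a_r,\frac\gamma{1-u}\Big).\tag{14}
$$

Our main result, proved in Appendix C 2, is that *exactly one such matrix satisfies Eqs. (13) and (14), namely the matrix (12).* Neither symmetry nor positivity is assumed of $\tilde{\boldsymbol G}$, and no microscopic dynamics is involved.

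The degree of coupling is therefore determined. For the heat current $i_{Ql}=I_E-V_lI_C$ and the electric current, the change of basis replaces $\varphi$ by $\varphi-V_l$ in Eq. (12). The normalized off-diagonal entry of the conductance matrix is then

$$
\xi=\frac{\langle\varphi-V_l\rangle}{\sqrt{\big\langle(\varphi-V_l)^2+\kappa_JT/\sigma_T\big\rangle}},\tag{15}
$$

where the brackets denote the normalized average with weight $du/(\kappa_JT^2)$. This number does not depend on the shape of the converter.

A heterogeneous or multi-terminal device cannot in general be cut along surfaces that are both isothermal and equipotential. For such devices, Appendix C 3 gives a second characterization. *Provided the minimizers of Eq. (10) are bounded, $\boldsymbol g$ is the only matrix that reproduces the currents for all materials while depending only on the geometry and on the frozen Onsager field.*

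### C. Constant property model

For constant coefficients, we set $K=\gamma\kappa_J$, $R=1/(\gamma\sigma_T)$ and $F=\alpha\bar T+\bar V$, where a bar denotes the mean of the two terminal values. Eq. (7) gives Ioffe's equations

$$
I_C=-\frac{\alpha\Delta T+\Delta V}{R},\qquad I_E=-K\Delta T+FI_C,\tag{16}
$$

for which Ref. [6] proposes the matrix

$$
\boldsymbol G_0=\frac{T_lT_r}{R\bar T}\begin{bmatrix}F^2+KR\bar T&F\\F&1\end{bmatrix}.\tag{17}
$$

We evaluate Eq. (12) in Appendix D. For $I_C\ne0$, and with $\epsilon=I_E/I_C$, we find

$$
\boldsymbol G^{-1}=\boldsymbol G_0^{-1}-\frac{1-\rho}{KT_lT_r}\begin{bmatrix}1&-\epsilon\\-\epsilon&\epsilon^2\end{bmatrix},\tag{18}
$$

where the number $0<\rho<1$ is given by

$$
\rho=\frac{\zeta\cosh\zeta-\sinh\zeta}{\sinh^3\zeta}+\frac{\bar T}{\sqrt{T_lT_r}}\,\frac{\sinh\zeta\cosh\zeta-\zeta}{\sinh^3\zeta},\qquad
\cosh\zeta=\frac{\bar T+RI_C^2/(4K)}{\sqrt{T_lT_r}}.\tag{19}
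$$

In open circuit, the result is

$$
\boldsymbol G=\frac{\Delta T}{R\ln(T_r/T_l)}\begin{bmatrix}F^2&F\\F&1\end{bmatrix}+\begin{bmatrix}KT_lT_r&0\\0&0\end{bmatrix}.\tag{20}
$$

The matrix $\boldsymbol G_0$ has the same form, with the harmonic mean $T_lT_r/\bar T$ of the temperatures in place of their larger logarithmic mean. In both cases,

$$
\boldsymbol G\ge\boldsymbol G_0,\qquad\text{with }\boldsymbol G=\boldsymbol G_0\text{ only at equilibrium},\tag{21}
$$

in the sense of quadratic forms.

Since $\boldsymbol G_0$ is continuous and obeys Eq. (13), it must violate Eq. (14). If one cuts a leg into $n$ equal slices, describes each by $\boldsymbol G_0$ and associates them, the mean currents remain correct. The resulting matrix, however, depends on $n$ and tends to $\boldsymbol G$.

The difference can be large. For $T_l=T_r=T_0$, the matrix $\boldsymbol G$ is obtained from Eq. (17) by replacing $K$ with $K/\rho$, so that

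$$
\xi=\frac{\alpha T_0+\Delta V/2}{\sqrt{KRT_0/\rho+(\alpha T_0+\Delta V/2)^2}},\qquad \rho=\frac{1+\zeta/\sinh\zeta}{1+\cosh\zeta}.\tag{22}
$$

At large voltage, $KRT_0/\rho\sim\Delta V^2/4$ and $\xi^2\to1/2$. The matrix $\boldsymbol G_0$ gives instead $\xi^2\to1$, that is, strong coupling even for a plain resistor.

### D. Current fluctuations

As usual in fluctuating hydrodynamics [14], we add to Eq. (1) a Gaussian white noise of covariance $2k_B\mathcal L$. We linearize around a stationary state, which we assume to be stable. Let $\boldsymbol C$ be the zero-frequency covariance of the fundamental currents. Appendix E shows that, for any TEC whose linearized stationary problem is well posed,

$$
\boldsymbol C=2k_B\boldsymbol G+\boldsymbol C',\qquad\boldsymbol C'\ge0.\tag{23}
$$

The first term is the covariance conditioned on the time-averaged profiles of $T$ and $V$. The second is due to the fluctuations of these profiles. The matrix selected by the laws of association thus has a direct statistical meaning.

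Freezing the profile to bound fluctuations is the method of Ref. [15]. Accordingly, Eq. (23) and the Cauchy–Schwarz inequality imply the thermodynamic uncertainty relation [15,16], $\boldsymbol b^\top\boldsymbol C\boldsymbol b\ge2k_B(\boldsymbol b^\top\boldsymbol I)^2/(\boldsymbol A^\top\boldsymbol I)$.

For a homogeneous TEC, the full covariance is

$$
\boldsymbol C=2k_B\gamma\int_0^1\boldsymbol W\mathcal L\,\boldsymbol W^\top du,\tag{24}
$$

with a matrix $\boldsymbol W(u)$ defined in Eq. (A6). The shape enters only through $\gamma$, as is known for a single diffusing quantity [17]. In the CPM, $\boldsymbol W$ is the identity, and

$$
\boldsymbol G_0\ \le\ \boldsymbol G=\gamma\Big(\int_0^1\mathcal L^{-1}du\Big)^{-1}\ \le\ \gamma\int_0^1\mathcal L\,du=\frac{\boldsymbol C}{2k_B}.\tag{25}
$$

For instance, take $T_l=T_r=T_0$ and the current $I_E-FI_C$, and let $\theta=RI_C^2/(2K)$. The three members of Eq. (25) give respectively $KT_0^2$, $KT_0^2/\rho$ and $K(T_0^2+T_0\theta/2+\theta^2/20)$. The bound from $\boldsymbol G_0$ stays at its equilibrium value. The bound from $\boldsymbol G$ improves on it by the factor $1/\rho$, which diverges with the bias.

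## III. CONCLUSION

A homogeneous TEC of any shape, with any temperature dependence of its coefficients, has at most one stationary state, and exactly one under condition (9). It also has exactly one continuous conductance matrix compatible with serial and parallel association. This fixes the function left free in Refs. [6,7], and with it the degree of coupling. The two uniqueness proofs use only that $\mathcal L$ is a symmetric positive definite $2\times2$ matrix of class $C^1$ on a convex open set. They therefore apply to other pairs of conserved currents, such as heat and mass in thermodiffusion.

For heterogeneous or multi-terminal devices, the matrix is attached to a given stationary state, whose existence and uniqueness we do not claim. We have not addressed dynamical stability, which is assumed only in section II D.

## Appendix A: Uniqueness of the stationary state

Any solution of Eq. (7) yields a stationary state through Eq. (6), because $\nabla u$ is conserved. We prove here the converse, together with uniqueness.

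Testing Eq. (4) with the components of $\boldsymbol a$ gives $\boldsymbol A^\top\boldsymbol I=\int_\Omega\nabla\boldsymbol a^\top\cdot\mathcal L\nabla\boldsymbol a$. If $\boldsymbol A=0$, the state is therefore uniform and there is nothing more to prove. If $\boldsymbol A\neq0$, then $\boldsymbol A^\top\boldsymbol I>0$ and $\boldsymbol I\ne0$.

We fix a state $\boldsymbol a$ with currents $\boldsymbol I\neq0$ and set $\boldsymbol I^\perp=(I_C,-I_E)^\top$. Let $\boldsymbol a'$ be any state with the same reservoirs, possibly $\boldsymbol a$ itself. Let $D$ be a compact convex subset of the half-plane $T>0$, in the coordinates $\boldsymbol a$, that contains the values of both states.

### 1. An integrating factor

In the plane of $\boldsymbol a$, consider the vector field $\boldsymbol v=-\mathcal L^{-1}\boldsymbol I$. We use the linear coordinate $p=-\boldsymbol I^\top\boldsymbol a$ and any independent linear coordinate $q$. The $p$ component of $\boldsymbol v$ is

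$$
v_p=\boldsymbol I^\top\mathcal L^{-1}\boldsymbol I>0.\tag{A1}
$$

The integral curves of $\boldsymbol v$ are thus graphs solving $dq/dp=v_q/v_p$.

We modify the slope $v_q/v_p$ outside a neighborhood of $D$, so that it becomes a compactly supported $C^1$ function on the whole plane. We also extend $v_p$ from $D$ to a positive continuous function on the plane. Let $q=Q(p,w)$ be the solution of the modified equation with $Q(0,w)=w$. The flow is global and $\partial_wQ>0$, so $(p,w)\mapsto(p,Q)$ is a $C^1$ diffeomorphism of the plane.

This defines a $C^1$ function $w(\boldsymbol a)$ whose gradient $\partial w$ never vanishes. On $D$, it satisfies $\partial w^\top\mathcal L^{-1}\boldsymbol I=0$. In two dimensions, this forces $\mathcal L^{-1}\partial w$ to be parallel to $\boldsymbol I^\perp$:

$$
\mathcal L\,\boldsymbol I^\perp=\mu\,\partial w\qquad\text{on }D.\tag{A2}
$$

The scalar $\mu$ is continuous and nonzero. Since $D$ is connected, it has a constant sign.

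### 2. Reduction to one dimension

Let $\boldsymbol J'$ and $\boldsymbol I'$ be the fluxes and currents of $\boldsymbol a'$. By Eq. (A2) and the chain rule, $\boldsymbol I^{\perp\top}\boldsymbol J'=-\mu\nabla w(\boldsymbol a')$. This flux is conserved. Testing it with $w(\boldsymbol a')\in\mathcal H$ gives

$$
\int_\Omega\mu\,|\nabla w(\boldsymbol a')|^2=\big(\boldsymbol I^{\perp\top}\boldsymbol I'\big)\,\big[w(\boldsymbol a_l)-w(\boldsymbol a_r)\big].\tag{A3}
$$

We use this identity twice. For $\boldsymbol a'=\boldsymbol a$, the first factor on the right vanishes. Then $w(\boldsymbol a)$ is a constant $w_0$, and in particular $w(\boldsymbol a_l)=w(\boldsymbol a_r)$. For arbitrary $\boldsymbol a'$, the second factor now vanishes. Hence $w(\boldsymbol a')=w_0$ and $\boldsymbol I^{\perp\top}\boldsymbol J'=0$.

It follows that $\boldsymbol a'=\boldsymbol c(p')$, where $p'=-\boldsymbol I^\top\boldsymbol a'$ and $\boldsymbol c(p)$ is the point of coordinates $(p,Q(p,w_0))$. It also follows that $\boldsymbol J'=\boldsymbol I\,Y$ for a single conserved flux $Y$. Eq. (1) gives $\nabla p'=\boldsymbol I^\top\mathcal L^{-1}\boldsymbol J'=v_pY$, that is

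$$
Y=\nabla M(p'),\qquad M(p)=\int_{p_l}^{p}\frac{ds}{v_p(\boldsymbol c(s))}.\tag{A4}
$$

The function $M(p')-M(p_r)u$ vanishes on both terminals and has a conserved gradient. Testing this gradient with the function itself shows that the function is zero. Since $M$ is strictly increasing,

$$
\boldsymbol a'=\boldsymbol c\big(M^{-1}[M(p_r)u]\big)\equiv\hat{\boldsymbol a}(u).\tag{A5}
$$

The right-hand side does not depend on $\boldsymbol a'$, so $\boldsymbol a'=\boldsymbol a$.

The flux $Y$ then carries a unit current, which gives $M(p_r)=1/\gamma$ and Eq. (6). By Eq. (5) with $J=\nabla u$, the essential range of $u$ is all of $[0,1]$. The curve $\hat{\boldsymbol a}$ therefore lies in $D$, where nothing was modified. It is tangent to $\boldsymbol v$ and obeys $dp/du=v_p/\gamma$. Hence $d\hat{\boldsymbol a}/du=\boldsymbol v/\gamma$, which is Eq. (7).

### 3. Dependence on the reservoirs

Let us view Eq. (7) as an initial value problem with data $(\boldsymbol a_l,\boldsymbol j)$. Let $\boldsymbol X(u)=\partial\hat{\boldsymbol a}(u)/\partial\boldsymbol a_l$ be its fundamental matrix, and define

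$$
\boldsymbol N=\boldsymbol X^{-1}\mathcal L^{-1},\qquad\bar{\boldsymbol N}=\int_0^1\boldsymbol N\,du,\qquad\boldsymbol W=\bar{\boldsymbol N}^{-1}\boldsymbol N.\tag{A6}
$$

We must check that $\bar{\boldsymbol N}$ is invertible. For $\boldsymbol j=0$, it equals $\mathcal L^{-1}$. For $\boldsymbol j\neq0$, we use that the equation is autonomous, so that $\boldsymbol N\boldsymbol j=-\boldsymbol X^{-1}d\hat{\boldsymbol a}/du$ does not depend on $u$. In a basis starting with $\boldsymbol j$, the first column of $\boldsymbol N$ is thus constant. The determinant is linear in the second column, whence

$$
\det\bar{\boldsymbol N}=\int_0^1\frac{du}{\det\boldsymbol X\,\det\mathcal L}>0.\tag{A7}
$$

Variation of constants gives $\partial\hat{\boldsymbol a}(1)/\partial\boldsymbol j=-\boldsymbol X(1)\bar{\boldsymbol N}$. The map $(\boldsymbol a_l,\boldsymbol j)\mapsto(\boldsymbol a_l,\hat{\boldsymbol a}(1))$ is therefore a local $C^1$ diffeomorphism, and it is injective by uniqueness. The admissible pairs form its open image, on which $\boldsymbol j$ and the profile are $C^1$ functions of $(\boldsymbol a_l,\boldsymbol a_r)$.

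## Appendix B: Existence of the stationary state

We solve Eq. (7) in the form (3). If $U=0$, a solution is given by $j_C=0$, $\kappa_J\,dT/du=-j_E=\int_{T_l}^{T_r}\kappa_JdT$ and $dV=-\alpha\,dT$. Otherwise we may assume $U>0$, since exchanging the terminals reverses its sign.

We set $\lambda=\kappa_J/\sigma_T$ and $\Theta(T)=\int_{T_l}^Ts\,\alpha'(s)\,ds$. It suffices to find a constant $y_0$ and a positive solution of

$$
\lambda(T)\frac{dT}{dt}=y\equiv y_0-t+\Theta(T),\qquad T(0)=T_l,\quad T(U)=T_r.\tag{B1}
$$

Indeed, let us then define

$$
V=V_l-t-\int_{T_l}^T\alpha\,dT,\qquad j_C=\int_0^U\sigma_T\,dt,\qquad j_E=(\varphi_l-y_0)j_C,\qquad du=\frac{\sigma_T\,dt}{j_C}.\tag{B2}
$$

We have $V=V_r$ at $t=U$, and $\varphi=\varphi_l-t+\Theta(T)$, so that $y=\varphi-j_E/j_C$. Both relations (3) follow.

Let $T_-$ and $T_+$ be the smaller and the larger terminal temperature. By condition (9), there is a finite $T_*$ such that $8\int_{T_+}^{T_*}\lambda\,dT=U^2$. We modify $\lambda$ and $\Theta$ outside $[T_-,T_*]$ so that they are $C^1$ on $\mathbb R$ and constant far away, with $\lambda>0$. The solution starting from $T_l$ is then global. Its value at $t=U$ is continuous in $y_0$ and tends to $\pm\infty$ with $y_0$. Some $y_0$ therefore gives $T(U)=T_r$.

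It remains to show that this solution stays in $[T_-,T_*]$. Wherever $y=0$, we have $dy/dt=-1$. Thus $y$ vanishes at most once, and $T$ is either monotone, or increasing and then decreasing. In particular $T\ge T_-$.

Suppose that the maximum $T_m$ exceeds $T_+$. Each temperature in $[T_+,T_m)$ is reached at two values $t_1<t_2$, with $y_1>0>y_2$. The term $\Theta(T)$ is the same at both, so the width $\ell=t_2-t_1$ equals $y_1+|y_2|$. Therefore

$$
-\frac{d\ell}{dT}=\lambda\Big(\frac1{y_1}+\frac1{|y_2|}\Big)\ge\frac{4\lambda}{\ell}.\tag{B3}
$$

Integration gives $8\int_{T_+}^{T_m}\lambda\,dT\le\ell(T_+)^2\le U^2$, hence $T_m\le T_*$. The solution thus solves the unmodified problem.

For constant $\alpha$ and $T_l=T_r$, these inequalities are equalities. The factor $8$ in Eq. (9) is therefore optimal.

## Appendix C: Construction and uniqueness of the conductance matrix

### 1. Variational definition

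The frozen field $\mathcal L$ is bounded and uniformly positive definite. By the Poincaré inequality, Eq. (10) has a unique minimizer $\boldsymbol\psi_{\boldsymbol b}$, which is linear in $\boldsymbol b$. It is characterized by the conservation of the flux $\boldsymbol J_{\boldsymbol b}=-\mathcal L\nabla\boldsymbol\psi_{\boldsymbol b}$. Polarization of Eq. (10) gives

$$
\boldsymbol b'^\top\boldsymbol g\,\boldsymbol b=-\int_\Omega\nabla\boldsymbol\psi_{\boldsymbol b'}^\top\cdot\boldsymbol J_{\boldsymbol b}.\tag{C1}
$$

By Eq. (4), the currents of $\boldsymbol J_{\boldsymbol b}$ are therefore $\boldsymbol g\boldsymbol b$. The stationary state has conserved fluxes, so it is the minimizer for $\boldsymbol b=\boldsymbol a_{\rm i}$. This proves $\boldsymbol i_{\rm i}=\boldsymbol g\boldsymbol a_{\rm i}$.

The minimum is unchanged when the same vector is added to all the $\boldsymbol b_\chi$, and it vanishes only when they are all equal. It is thus a positive definite form in the differences $\boldsymbol S^\top\boldsymbol b$, which completes the proof of Eq. (11).

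For a homogeneous TEC, the frozen field depends on $u$ only. For any constant vector $\boldsymbol k$, the function

$$
\boldsymbol\psi=\boldsymbol b_l-\Big(\int_0^u\mathcal L^{-1}du'\Big)\boldsymbol k\tag{C2}
$$

has the conserved flux $\boldsymbol k\nabla u$, so it is a minimizer. Its current is $\gamma\boldsymbol k$, while $\boldsymbol b_l-\boldsymbol b_r=(\int_0^1\mathcal L^{-1}du)\boldsymbol k$. This is Eq. (12).

### 2. Laws of association

The matrix (12) is continuous by Appendix A 3, and it is linear in $\gamma$, which gives Eq. (13). By uniqueness of the stationary state, the profiles of the two parts in Eq. (14) are the rescaled restrictions of $\hat{\boldsymbol a}$ to $[0,u]$ and $[u,1]$. Eq. (14) then amounts to splitting the integral (12) at $u$.

Conversely, let $\tilde{\boldsymbol G}$ satisfy the requirements of section II B. A continuous additive function of $\gamma$ is linear, so Eq. (13) gives $\tilde{\boldsymbol G}=\gamma\,\boldsymbol\Gamma(\boldsymbol a_l,\boldsymbol a_r)$.

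We first determine $\boldsymbol\Gamma$ at equilibrium. Take any $\boldsymbol a$ and any $\boldsymbol j$, and let $\hat{\boldsymbol a}$ solve the differential equation (7) starting from $\boldsymbol a$. For small $s>0$, the function $u\mapsto\hat{\boldsymbol a}(su)$ is a stationary profile with currents $\gamma s\boldsymbol j$. Hence

$$
s\boldsymbol j=\boldsymbol\Gamma\big(\boldsymbol a,\hat{\boldsymbol a}(s)\big)\,\big[\boldsymbol a-\hat{\boldsymbol a}(s)\big].\tag{C3}
$$

Dividing by $s$ and letting $s\to0$ gives $\boldsymbol j=\boldsymbol\Gamma(\boldsymbol a,\boldsymbol a)\mathcal L^{-1}(\boldsymbol a)\boldsymbol j$. Since $\boldsymbol j$ is arbitrary, $\boldsymbol\Gamma(\boldsymbol a,\boldsymbol a)=\mathcal L(\boldsymbol a)$.

Now take any admissible pair and its profile. Repeated use of Eq. (14) gives, for every $n$,

$$
\boldsymbol\Gamma^{-1}(\boldsymbol a_l,\boldsymbol a_r)=\frac1n\sum_{k=0}^{n-1}\boldsymbol\Gamma^{-1}\Big(\hat{\boldsymbol a}\big(\tfrac kn\big),\hat{\boldsymbol a}\big(\tfrac{k+1}n\big)\Big).\tag{C4}
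$$

The function $\boldsymbol\Gamma^{-1}(\hat{\boldsymbol a}(u),\hat{\boldsymbol a}(u'))$ is uniformly continuous on $0\le u\le u'\le1$, and it equals $\mathcal L^{-1}$ on the diagonal. The sum therefore tends to $\int_0^1\mathcal L^{-1}du$, which proves $\tilde{\boldsymbol G}=\boldsymbol G$.

### 3. Heterogeneous and multi-terminal devices

Suppose that $\tilde{\boldsymbol g}$ depends only on the geometry and on the frozen field, and that $\boldsymbol i_{\rm i}=\tilde{\boldsymbol g}\boldsymbol a_{\rm i}$ in every stationary state of every material. Consider a state whose minimizers $\boldsymbol\psi_{\boldsymbol b}$ are bounded. By Eq. (C2), this holds for all homogeneous TECs, and likewise for one-dimensional segmented or graded legs.

For $\boldsymbol b$ near $\boldsymbol a_{\rm i}$, the minimizer is uniformly close to $\boldsymbol a$. It defines bounded fields $T$, $1/T$ and $V$ through $\boldsymbol\psi_{\boldsymbol b}=(-1/T,V/T)^\top$. With these fields, we define a second material by the position-dependent coefficients

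$$
\sigma_T=\frac{\mathcal L_{CC}}T,\qquad\alpha=\frac1T\Big(\frac{\mathcal L_{EC}}{\mathcal L_{CC}}-V\Big),\qquad\kappa_J=\frac{\det\mathcal L}{T^2\mathcal L_{CC}}.\tag{C5}
$$

By Eq. (2), $\boldsymbol\psi_{\boldsymbol b}$ is a stationary state of this material, with the same frozen field and with currents $\boldsymbol g\boldsymbol b$. Thus $\tilde{\boldsymbol g}\boldsymbol b=\boldsymbol g\boldsymbol b$ on an open set of $\boldsymbol b$, and $\tilde{\boldsymbol g}=\boldsymbol g$.

## Appendix D: Conductance matrix of the CPM

With $\theta=RI_C^2/(2K)$, the solution of Eq. (7) is the usual profile [6]

$$
T=T_l+u\Delta T+\theta u(1-u),\qquad\varphi=F+RI_C\big(\tfrac12-u\big).\tag{D1}
$$

Both $\boldsymbol G^{-1}$ and $\boldsymbol G_0^{-1}$ are symmetric and map $\boldsymbol I$ to $\boldsymbol A$. Their difference is therefore a multiple of $\boldsymbol I^\perp\boldsymbol I^{\perp\top}$. For $I_C\neq0$, this multiple is fixed by the upper left entries

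$$
(\boldsymbol G_0^{-1})_{EE}=\frac1{KT_lT_r},\qquad(\boldsymbol G^{-1})_{EE}=\frac{\rho}{KT_lT_r},\qquad\rho\equiv T_lT_r\int_0^1\frac{du}{T^2}.\tag{D2}
$$

This proves Eq. (18). We have $\rho=1$ for $\theta=0$, and $\rho$ decreases strictly with $\theta$.

To compute $\rho$, we write

$$
T=T_l(1-u)^2+2\sqrt{T_lT_r}\,u(1-u)\cosh\zeta+T_ru^2\tag{D3}
$$

and substitute $u/(1-u)=\sqrt{T_l/T_r}\,e^s$. Keeping the even part of the integrand gives

$$
\rho=\frac12\int_{-\infty}^\infty\frac{1+(\bar T/\sqrt{T_lT_r})\cosh s}{(\cosh s+\cosh\zeta)^2}\,ds.\tag{D4}
$$

Eq. (19) follows from $\int_{-\infty}^\infty ds/(\cosh s+\cosh\zeta)=2\zeta/\sinh\zeta$ and from the derivative of this identity with respect to $\zeta$.

For $I_C=0$, we have $\varphi=F$, $\int_0^1du/T^2=1/(T_lT_r)$ and $\int_0^1du/T=\ln(T_r/T_l)/\Delta T$. Inverting Eq. (12) gives Eq. (20).

For $T_l=T_r=T_0$, the force conjugated to energy vanishes. The relation $\boldsymbol I=\boldsymbol G\boldsymbol A$ then imposes $G_{CC}=T_0/R$ and $G_{EC}=FT_0/R$. Eq. (D2) gives $G_{EE}-G_{EC}^2/G_{CC}=KT_0^2/\rho$, from which Eq. (22) follows.

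## Appendix E: Covariance of the currents

We average the linearized equations over a long time $\tau$. Around a stable state, the storage terms are negligible as $\tau\to\infty$. The averaged deviations then obey

$$
\delta\boldsymbol J=\mathcal D\,\delta\boldsymbol a+\boldsymbol\eta,\tag{E1}
$$

where $\mathcal D$ is the linearization of $\boldsymbol a\mapsto-\mathcal L\nabla\boldsymbol a$. The flux $\delta\boldsymbol J$ is conserved, $\delta\boldsymbol a$ vanishes on the terminals, and $\boldsymbol\eta$ is a spatial white noise of covariance $2k_B\mathcal L/\tau$. The matrix $\boldsymbol C$ is $\tau$ times the covariance of $\delta\boldsymbol I$. By well posed, we mean that this problem has a unique solution, depending continuously on a square integrable source.

### 1. General converter

The noise is isotropic for the scalar product $(\boldsymbol J,\boldsymbol J')=\int_\Omega\boldsymbol J^\top\cdot\mathcal L^{-1}\boldsymbol J'$. Its projection $\boldsymbol\eta_\parallel$ on the closed subspace of conserved fluxes is therefore independent of the orthogonal part $\boldsymbol\eta_\perp$. Conservation of $\delta\boldsymbol J$ reads $(\mathcal D\delta\boldsymbol a)_\perp=-\boldsymbol\eta_\perp$, so $\delta\boldsymbol a$ depends only on $\boldsymbol\eta_\perp$. Testing Eq. (4) with $\boldsymbol\psi_{\boldsymbol b}$ gives

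$$
\boldsymbol b^\top\delta\boldsymbol i_{\rm i}=(\boldsymbol J_{\boldsymbol b},\delta\boldsymbol J)=(\boldsymbol J_{\boldsymbol b},\mathcal D\delta\boldsymbol a)+(\boldsymbol J_{\boldsymbol b},\boldsymbol\eta_\parallel).\tag{E2}
$$

The first term is a function of the profiles. The second is independent of them and has variance $2k_B(\boldsymbol J_{\boldsymbol b},\boldsymbol J_{\boldsymbol b})/\tau=2k_B\boldsymbol b^\top\boldsymbol g\boldsymbol b/\tau$. This proves Eq. (23) and its interpretation.

### 2. Homogeneous converter

We linearize $\nabla\boldsymbol a=-\mathcal L^{-1}(\boldsymbol a)(\boldsymbol J-\boldsymbol\eta)$ around the state (6). With the matrices of Appendix A 3, the result reads

$$
\nabla\big(\boldsymbol X^{-1}\delta\boldsymbol a\big)=-\boldsymbol N\,(\delta\boldsymbol J-\boldsymbol\eta).\tag{E3}
$$

We take the scalar product with $\nabla u$ and integrate over $\Omega$. The left-hand side vanishes by Eq. (4), and the term in $\delta\boldsymbol J$ is given by Eq. (5). We obtain

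$$
\delta\boldsymbol I=\int_\Omega\boldsymbol W(u)\,\boldsymbol\eta\cdot\nabla u.\tag{E4}
$$

Taking the covariance and using Eq. (5) with $J=\nabla u$ yields Eq. (24).

In the CPM, the fluxes derive from potentials [6]: $\mathcal L\,d\boldsymbol a=d\boldsymbol P$, with $\boldsymbol P=(\kappa_JT+\sigma_T\varphi^2/2,\ \sigma_T\varphi)^\top$. Thus $\boldsymbol P(\hat{\boldsymbol a}(u))=\boldsymbol P(\boldsymbol a_l)-u\boldsymbol j$. Differentiating with respect to $\boldsymbol a_l$ shows that $\mathcal L\boldsymbol X$ is constant, so $\boldsymbol W$ is the identity. The values quoted after Eq. (25) follow by inserting the profile (D1).
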